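# Kawamata decompositions for simple singularities of even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be a Dynkin graph of type A, D or E. For every sufficiently large even $d$ we construct a rational projective variety of dimension $d$ whose only singular point is a simple singularity of type $\Delta$, and whose derived category has a semiorthogonal decomposition of Kawamata type. In odd dimension this is known to be impossible unless $\Delta=\mathbb A_1$.

## 1. Introduction and the main results

All varieties and algebras are defined over $k=\mathbb C$. Triangulated categories and functors come with dg enhancements. Tensor products, pull-backs and push-forwards are derived. A category is *proper* if its graded Hom spaces are finite dimensional, and a subcategory is *admissible* if its inclusion has both adjoints.

Let $X$ be a projective Gorenstein variety. Following Kalck, Pavic and Shinder [KPS], a *Kawamata decomposition* of $X$ is a semiorthogonal decomposition into admissible subcategories
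$$
D^b(X)=\langle \mathcal P,D^b(A_1),\dots,D^b(A_r)\rangle ,
$$
where $\mathcal P\subseteq\operatorname{Perf}X$ and the $A_i$ are finite dimensional algebras. These algebras then carry the whole singularity category $D_{sg}(X)=D^b(X)/\operatorname{Perf}X$.

Such decompositions were found by Kawamata [Kaw] for some varieties with nodes, and by Karmazyn, Kuznetsov and Shinder [KKS] for many surfaces with cyclic quotient singularities. Kalck, Klapproth and Pavic [KKP] asked for further examples, in particular with hypersurface singularities. They proved that a simple singularity of odd dimension on a variety with a Kawamata decomposition is a node [KKP, Thm. 1.1].

In even dimension type A occurs by [KKS]. To our knowledge no example of type D or E was known. Kalck and Karmazyn [KK] showed that the singularity categories of these types do not come from local finite dimensional algebras. We show that nevertheless all types occur.

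**Theorem 1.1.** *Let $\Delta$ be a Dynkin graph of type A, D or E. There is an integer $d_0$ such that for every even $d\ge d_0$ there is a rational projective variety $X$ of dimension $d$ with the following properties:*

1. *$X$ has exactly one singular point, and it is a simple hypersurface singularity of type $\Delta$;*
2. *$X$ has a Kawamata decomposition $D^b(X)=\langle\mathcal P,D^b(A)\rangle$.*

Nodal quadrics have Kawamata decompositions (see [KPS]). Hence, for fixed $\Delta$ and large $d$, the simple singularity of type $\Delta$ and dimension $d$ lies on a variety with a Kawamata decomposition if and only if $d$ is even or $\Delta=\mathbb A_1$. We do not estimate $d_0$, and we make no claim about small dimensions or about decompositions with $\mathcal P=0$.

A proper category $\mathcal C'$ is an *exceptional extension* of $\mathcal C$ if it contains $\mathcal C$ as an admissible subcategory whose orthogonal has a full exceptional collection. Our second result is a version of Orlov's gluing theorem [O4] in which the singularity stays isolated.

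**Theorem 1.2.** *Let $X$ be an integral hypersurface of dimension at least two in a smooth rational projective variety, with exactly one singular point. Let $\mathcal C'$ be an exceptional extension of an admissible subcategory of $\operatorname{Perf}X$. Then $\mathcal C'$ is equivalent to an admissible subcategory of $\operatorname{Perf}X'$ for another such hypersurface $X'$. The equation of the singular point of $X'$ arises from that of $X$ by adding an even number of squares of new variables.*

Sections 2 and 3 construct a proper dg algebra $R$ in non-positive degrees, with the required singularity category and with a Serre functor. In Section 4 we embed $\operatorname{per}R$ in an exceptional extension of the perfect complexes on a surface. Section 5 contains the geometric constructions, and both theorems are proved in Section 6.

## 2. Connective dg algebras

We call a dg algebra $B$ *connective* if it is concentrated in degrees $\le0$ and $H^0B$ is finite dimensional. We pass freely to quasi-isomorphic algebras, so idempotents of $H^0B$ may be assumed to lift. Modules are right modules unless stated otherwise, and $D=\operatorname{Hom}_k(-,k)$.

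We write $\operatorname{per}B$ for the perfect modules and $\operatorname{fd}B$ for the modules with finite dimensional total cohomology. The algebra $B$ is *proper* if $B\in\operatorname{fd}B$, and then $D_{sg}(B)=\operatorname{fd}B/\operatorname{per}B$. It is *regular* if the simple $H^0B$-modules are perfect.

A *cell of degree $p$* is a module $fB[-p]$, where $f$ is a primitive idempotent. A module $Y$ with bounded above cohomology has a minimal resolution built from cells, in which the cells of degree $\ge p$ form a submodule. The cell $fB[-p]$ occurs $\dim H^p(Y\otimes_BT_f)$ times, where $T_f$ is the simple left module at $f$. The module $Y$ is perfect if and only if it has finitely many cells. In particular, regularity is left-right symmetric.

A morphism $\rho:B\to C$ of connective algebras is a *quotient map* if $H^0\rho$ is surjective and $C\otimes_BT\cong T$ for all simple left $C$-modules $T$. If $e$ is a maximal idempotent in the kernel of $H^0\rho$, we speak of a *quotient by $e$*. All cells of the cone of $\rho$ are then shifted summands of $eB$. Hence $C\otimes_BC\cong C$, and the notion is left-right symmetric. The $C$-modules are identified with the $B$-modules killed by $e$, and $-\otimes_BC$ is the localization that kills $eB$. By [Nee, Thm. 2.1], and since cells lift,
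$$
\operatorname{per}B/\operatorname{thick}(eB)\simeq\operatorname{per}C .
$$

The following fact is well known (compare [KY]).

**Lemma 2.1.** *If $B$ is proper and regular and $B\to C$ is a quotient by $e$, then $D_{sg}(eBe)\simeq\operatorname{per}C/\operatorname{fd}C$.*

*Proof.* For $Z\in\operatorname{fd}(eBe)$ and large $m$, the module $\tau_{\ge-m}(Z\otimes_{eBe}eB)$ lies in $\operatorname{fd}B$ and restricts to $Z$. For $Z=Ye$, these modules are cofinal among the modules mapping to $Y$ with cone in $\operatorname{fd}C$. Hence $\operatorname{fd}B/\operatorname{fd}C\simeq\operatorname{fd}(eBe)$. Both categories in the statement are thus the quotient of $\operatorname{per}B$ by $eB$ and $\operatorname{fd}C$. ∎

The next construction is a universal extension, as used by Hille and Perling [HP].

**Lemma 2.2.** *Let $B$ be proper and connective, and let $P\in\operatorname{per}B$ have no cohomology in positive degrees. There are a proper connective algebra $B'$, a quotient map $B'\to B$, and a finite dimensional $H^0B'$-module $P'$ with $P'\otimes_{B'}B\cong P$, such that:*

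1. *$\operatorname{per}B'$ is an exceptional extension of $\operatorname{per}B$, and $D_{sg}(B')\simeq D_{sg}(B)$;*
2. *every idempotent $f$ with $(H^0P)f=0$ has a lift satisfying $P'f=0$ and $fB'\cong fB$;*
3. *if $P=B$, $m\ge1$ and $H^iB=0$ for $i<-m$, then $H^iB'=0$ for $i\le-m$.*

*Proof.* Let $G=\left(\begin{smallmatrix}B&0\\P[-1]&k\end{smallmatrix}\right)$ and let $E$ be its second row. Then $E$ is exceptional, $R\mathrm{Hom}(E,B)=0$ and $R\mathrm{Hom}(B,E)=P[-1]$. Moreover, $\operatorname{per}G=\langle\operatorname{per}B,E\rangle$ and $\operatorname{fd}G=\langle\operatorname{fd}B,E\rangle$.

Put $L=H^0P$, form the universal extension
$$
DL\otimes E\to M\to B\to DL\otimes E[1],
$$
and let $B'=R\mathrm{End}(M\oplus E)$. Since $M\oplus E$ is a generator, (1) holds. We have $R\mathrm{Hom}(E,M)=DL$ and $R\mathrm{Hom}(M,E)=(\tau_{<0}P)[-1]$, and there is a triangle
$$
DL\otimes R\mathrm{Hom}(M,E)\to R\mathrm{End}(M)\to B .
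$$
Thus $B'$ is proper and connective, and killing $E$ gives a quotient map $B'\to B$. For $i<0$, the connecting map $H^iB\to\operatorname{Hom}(L,H^iP)$ is given by the action of $B$ on $P$. It is injective if $P=B$, which proves (3).

Let $P'$ be the cone of $P[-1]\to E$. Then $R\mathrm{Hom}(B,P')=0$ and $R\mathrm{Hom}(M\oplus E,P')=L\oplus k$. If $Lf=0$, then $fB$ splits off from $M$, and (2) follows. ∎

Let $\Theta$ be connective and let $T$ be the sum of its simple left modules, one of each type. A *model over $\Theta$* is a morphism $\rho:B\to\Theta$ with $B$ proper, regular and connective. Its *image* is the image of $H^0\rho$. Let $Z$ be the cone of $\rho$, and let $K(\rho)$ be the fibre of $\Theta\otimes_BT\to T$. As left $B$-modules, $K(\rho)\cong Z\otimes_BT$.

**Lemma 2.3.** *Let $\rho$ be a model, $f\in H^0B$ an idempotent, and $\alpha:P\to fZ$ a morphism, where $P$ is perfect, $H^{>0}P=0$ and $(H^0P)f=0$. Then there is a model $\rho''$ such that:*

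1. *its image is the preimage in $H^0\Theta$ of the subbimodule of $H^0Z$ generated by $\alpha(H^0P)$;*
2. *there is a triangle $\Theta f\otimes_k(P\otimes_BT)\to K(\rho)\to K(\rho'')$ whose second map kills the cohomology classes in the image of $\alpha\otimes T$.*

*Proof.* Passing to $B'$ and $P'$ from Lemma 2.2 changes neither $fZ$, $K(\rho)$, $P\otimes T$ nor $\alpha(H^0P)$. So we may assume that $Pf=0$.

Let $N$ be a semi-free resolution, in degrees $\le0$, of the bimodule $Bf\otimes_kP$. The morphism $\alpha$ gives a chain map $N\to Z$, with components $\eta:N\to\Theta$ and $\delta:N\to B[1]$. Let $B''$ be the tensor algebra of $N$ over $B$, with differential twisted by $\delta$. Extend $\rho$ to $\rho'':B''\to\Theta$ by $\eta$.

Since $N\otimes_BN$ is acyclic, we get a triangle of bimodules $B\to B''\to N$. Hence $B''$ is proper and (1) holds. The standard bimodule resolution of a tensor algebra gives, for each left $B''$-module $Y$, a triangle
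$$
B''\otimes_BN\otimes_BY\to B''\otimes_BY\to Y .
$$
It shows that $B''$ is regular. For $Y=T$ it yields the triangle in (2). The last assertion holds because $N\to Z$ becomes zero in the cone of $\rho''$. ∎

The commutator condition below goes back to Lenzing [Len], who showed that algebras of finite global dimension satisfy it.

**Proposition 2.4.** *Let $\Theta$ be regular and connective, $H=H^0\Theta$ and $J=\operatorname{rad}H$. Assume that $\Theta$ contains orthogonal idempotents $e_i$ with sum $1$ which span a complement of $J$, and that $J\subseteq[H,H]$. Then for some $N$ there is a model over $M_N(\Theta)$ which is a quotient map.*

*Proof.* *Step 1.* Let $E$ be the image of a model over $M_N(\Theta)$, let $f\in E$ be an idempotent, and let $V\subseteq fM_N(H)$ be a subspace with $VEf\subseteq E$. Then $E+EVE$ is also the image of a model.

Indeed, lift $f$ to $H^0B$. The submodule $L=(VE+fE)/fE$ of $H^0(fZ)$ satisfies $Lf=0$. A projective presentation of $L$ lifts to a module $P$ with cells in degrees $-1,0$, and the inclusion of $L$ lifts to $P\to fZ$. Now apply Lemma 2.3. Symmetrically, we may adjoin a subspace $U\subseteq M_N(H)f$ with $fEU\subseteq E$.

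Call a subalgebra of $M_n(H)$ *attainable* if it equals $fEf$, where $E$ is the image of a model over some $M_N(\Theta)$ and $f\in E$ is the idempotent of a diagonal block of size $n$. Let $C\subseteq M_n(H)$ and $C'\subseteq M_m(H)$ be attainable, and let $U\subseteq M_{m\times n}(H)$ and $V\subseteq M_{n\times m}(H)$ be subspaces. Taking the product of two models, and adjoining first $U$ and then $V$, we see that
$$
VC'U\subseteq C\quad\Longrightarrow\quad C'+C'UCVC'\ \text{ is attainable.}\tag{2.1}
$$

*Step 2.* Strong shift equivalence of square matrices over $H$ is the equivalence relation generated by $vu\sim uv$, for rectangular matrices $u,v$. By Boyle and Schmieding [BS, (1.2)], two matrices $x,y$ are strong shift equivalent if and only if $1-tx$ and $1-ty$ are stably equivalent under elementary operations over $H[t]$.

We claim that every $s\in J$ is strong shift equivalent to $0$. By the Campbell–Hausdorff formula, $a\mapsto[\exp a]$ is an additive map $J[t]\to K_1(H[t])$ which vanishes on $[J[t],J[t]]$. It vanishes on $e_iJe_j[t]$ for $i\ne j$, because there $1+a$ is the group commutator of $1+e_i$ and $1+a$. By assumption these subspaces span $J[t]$. Hence $[1-ts]=0$ in $K_1(H[t])$, and the claim follows.

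*Step 3.* Let $\mathfrak d\subseteq M_n(H)$ be either $k$, or, for $n=1$, the span of the $e_i$. We show by induction on $\dim I$ that all algebras $\mathfrak d+M_n(I)$ are attainable, for every ideal $I\subseteq J$. This is clear for $I=0$. Otherwise write $I=I'+ks$ with a smaller ideal $I'$.

Suppose that $C=k[vu]+M_n(I')$ is attainable. Applying (2.1) with $C'=k+M_m(I')$, $U=ku$ and $V=kv$, we find that $k[uv]+M_m(I')$ is attainable. By Step 2, $k[s]+I'=k+I$ is attainable. Now apply (2.1) with
$$
C=k+I,\quad C'=\mathfrak d+M_n(I'),\quad U=M_{n\times1}(H),\quad V=M_{1\times n}(I).
$$
This completes the induction.

For $I=J$ we get a model whose image has a corner $fEf=H$. By Step 1 we may adjoin $fM_N(H)$ and then $M_N(H)f$. The result is a model $\rho$ with image $M_N(H)$. From now on we write $\Theta$ for $M_N(\Theta)$.

*Step 4.* The left $\Theta$-module $K=K(\rho)$ is perfect. Suppose that $K\neq0$, and let $p$ be its top degree. Then $p<0$, since $H^0Z=0$. Choose a primitive idempotent $f$ and a cell of $fZ$ of degree $p$ whose class in $H^p(fZ\otimes_BT)=fH^pK$ is not in the radical of $H^pK$.

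Let $P\to fZ$ be a submodule formed by this cell and finitely many cells of higher degree. The latter are killed by $-\otimes_BT$, so $P\otimes_BT=k[-p]$. Also $H^0P=0$. Lemma 2.3 gives a triangle
$$
\Theta f[-p]\to K\to K(\rho''),
$$
in which the image of the first map is not contained in the radical of $H^pK$. Hence $K(\rho'')$ has fewer cells than $K$. After finitely many steps $K=0$. ∎

## 3. Preprojective algebras of Dynkin type

Let $\Delta$ have vertices $1,\dots,n$, and let $\Pi$ be its derived preprojective algebra. It is the path algebra of the double quiver together with loops $t_i$ of degree $-1$, where $dt_i=\mu_i$ is the preprojective relation at $i$. The algebra $H=H^0\Pi$ is finite dimensional and self-injective, and $\operatorname{rad}H\subseteq[H,H]$ by [EE]. We denote the simple modules by $S_i$ and put $S=\bigoplus S_i$.

Choose $\ell$ with $\operatorname{rad}^\ell H=0$. We define a dg path algebra $F$ by adding the following to the quiver of $\Pi$:

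- vertices $i'$ and arrows $u_i:i\to i'$, $v_i:i'\to i$ of degree $0$;
- an arrow $r_w$ of degree $-1$ parallel to each path $w=u_jpv_i$, where $p$ is a path of length $<\ell$ in the double quiver.

The differential is $dt_i=\mu_i+v_iu_i$ and $dr_w=w$.

In $H^0F$, a path of length $\ge\ell$ in the double quiver is a combination of paths of the same length through new vertices. By induction on the length, all non-trivial paths between new vertices vanish. Hence $H^0F$ is finite dimensional. Every non-trivial cycle through a new vertex is a commutator, so the radical of $H^0F$ consists of sums of commutators.

The standard resolutions of the simple modules show that $F$ is regular. The resolution of $S_i$ is the twisted complex
$$
e_iF\to e_{i'}F\oplus\bigoplus_{j\text{ adjacent to }i}e_jF\to e_iF .
$$
Tensoring with $\Pi$ gives the resolution over $\Pi$, so $F\to\Pi$ is a quotient map. The dual complex resolves the left module $DS_i$, so
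$$
R\mathrm{Hom}_F(S_i,F)\cong DS_i[-2].\tag{3.1}
$$
The simple module $T_i$ at $i'$ satisfies $T_i\otimes_F\Pi\cong e_i\Pi[1]$. These statements, and the next two lemmas, also hold with left and right exchanged.

**Lemma 3.1.** *For all $i$ and $m\ge0$ there is a triangle $T_j[m]\to P_m\to\tau_{\ge-m}e_i\Pi$ in $\operatorname{fd}F$ such that $-\otimes_F\Pi$ turns the second map into the truncation map $e_i\Pi\to\tau_{\ge-m}e_i\Pi$.*

*Proof.* The module $e_iH$ is projective over $H$ and has a simple socle. By the duality (3.1), it has exactly two cells over $\Pi$, of degrees $0$ and $-2$. Thus $\tau_{<0}e_i\Pi$ is a single cell. By induction, $\tau_{<-m}e_i\Pi\cong e_j\Pi[m+1]$ for some $j$.

Put $Y=\tau_{\ge-m}e_i\Pi$. It belongs to $\operatorname{fd}\Pi$, and $e_i\Pi$ is the fibre of a morphism $Y\to(T_j\otimes_F\Pi)[m+1]$. By (3.1), $R\mathrm{Hom}_F(Y,-)$ vanishes on the fibre of $T_j\to T_j\otimes_F\Pi$. So the morphism lifts to $Y\to T_j[m+1]$. Let $P_m$ be the fibre of the lift. ∎

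**Lemma 3.2.** *Let $B$ be proper, regular and connective. Let $N=Bf\otimes_kP$, where $P\in\operatorname{fd}B$, $H^{>0}P=0$ and $Pf=0$. Let $B'\to B$ be the square-zero extension with fibre $N$ defined by a bimodule morphism $\xi:B\to N[2]$. Then $B'$ is proper, regular and connective, and there is a triangle of $B$-bimodules*
$$
B\otimes_{B'}B\to B\xrightarrow{\ \xi\ }N[2].
$$

*Proof.* Take $B$ semi-free and represent $\xi$ by a derivation $\partial:B\to N$ of degree one. Then $B'=B\oplus N$ with $d(b,x)=(db,dx+\partial b)$. The projection $B'\to N$ is a null-homotopy of the pull-back of $\xi$ to $B'$. It gives a bimodule morphism from the fibre of $B\otimes_{B'}B\to B$ to $N[1]$ which carries the connecting morphism to $\xi$.

As a left module this fibre is $B\otimes_{B'}N[1]$, and the morphism is, up to sign, the action map. It is invertible, because $B'f\cong Bf$ and so $N\cong B'f\otimes_kP$. This gives the triangle. The triangle shows that tensor products of simple modules over $B'$ are finite dimensional, so $B'$ is regular. ∎

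From now on we identify modules over an algebra with modules over its matrix algebras.

**Proposition 3.3.** *There is a model $B\to M_N(\Pi)$ which is a quotient map and satisfies $R\mathrm{Hom}_B(S,B)\cong DS[-2]$.*

*Proof.* By Proposition 2.4 there is a model $B\to M_N(F)$ which is a quotient by some idempotent $a$. Write $(-)^\vee$ for the $B$-dual. By (3.1), localization gives triangles
$$
U\to(DS)^\vee\to S[-2],\qquad U'\to S^\vee\to DS[-2],
$$
with $U\in\operatorname{thick}(aB)$ and $U'\in\operatorname{thick}(Ba)$. Dualizing the second triangle and using the uniqueness of the first, we get $U\cong(U')^\vee[-3]$. So the cells of $U$ of degree $p$ correspond to the cells of $U'$ of degree $3-p$.

Choose the model so that the number of these cells is minimal, and suppose that it is positive. By symmetry we may assume that $U$ has top degree $p\ge2$. A cell of this degree is given by a class
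$$
x\in\operatorname{Hom}(DS_i,Bf[p]),
$$
for some $i$ and some primitive idempotent $f$ in $aBa$.

Put $I=D(Bf)$. Then $Uf=D(I\otimes_BDS)$. Hence the cells of $I\otimes_B\Pi$ have degrees $\ge-p$, and $x$ is a linear form on $H^{-p}(I\otimes_BDS_i)$. The cells of lowest degree form a quotient module, so this form is induced by a morphism $I\to I\otimes_B\Pi\to e_i\Pi[p]$.

Since $I$ is perfect, $\operatorname{Hom}_B(I,T_j[m+p+1])=0$ for all $j$ and large $m$. By Lemma 3.1, the composite $I\to(\tau_{\ge-m}e_i\Pi)[p]$ lifts to a morphism $I\to P[2]$, where $P=P_m[p-2]$. We have
$$
H^{>0}P=0,\qquad Pa=0,\qquad P\otimes_BDS=k[p-2].
$$
As $Bf\otimes_kP=\operatorname{Hom}_k(I,P)$, this morphism corresponds to a bimodule morphism $\xi:B\to Bf\otimes_kP[2]$. By construction, $\xi\otimes_BDS=x$.

Let $B'$ be given by Lemma 3.2. Since $f$ vanishes in $F$, the composite $B'\to M_N(F)$ is again a quotient by $a$. Since $Pa=0$, we have $B'a\cong Ba$. Apply $R\mathrm{Hom}(-,Ba)$ to the triangle
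$$
B\otimes_{B'}DS\to DS\xrightarrow{\ x\ }Bf[p].
$$
We obtain a triangle of $aBa$-modules
$$
fBa[-p]\xrightarrow{\ x\ }Ua\to U_1a,
$$
where $U_1$ is the module $U$ for $B'$. Modules in $\operatorname{thick}(aB)$ have the same number of cells over $B$ and over $aBa$. So $U_1$ has fewer cells than $U$, a contradiction. Hence $U=U'=0$. ∎

We fix such a model, say a quotient by $e$, and put $R=eBe$. The Serre functor of $\operatorname{per}B$ sends $S$ to $S[2]$. Consequently
$$
\operatorname{per}R\simeq\operatorname{thick}(eB)={}^\perp S=S^\perp ,\tag{3.2}
$$
and this category has a Serre functor. By Lemma 2.1,
$$
D_{sg}(R)\simeq\operatorname{per}\Pi/\operatorname{fd}\Pi .\tag{3.3}
$$
This is the singularity category of the Kleinian singularity of type $\Delta$ (see [KY]). It is a Krull–Schmidt category with $n$ indecomposable objects.

## 4. Exceptional extensions

We shall use the following fact.

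(∗) *If $\mathcal E$ is proper and has a full exceptional collection, then every functor from $\mathcal E$ to a Verdier quotient of $\mathcal C$ lifts to $\mathcal C$.*

Indeed, tensoring a Verdier quotient with $\mathcal E^{op}$ gives a Verdier quotient up to direct summands [Dr]. So the functors that lift form a full triangulated subcategory. It contains the external products, and every functor on $\mathcal E$ is an iterated extension of these.

For a functor $J:\mathcal E\to\mathcal C$, let $\mathcal C[J]$ be the gluing of $\mathcal E$ and $\mathcal C$ with
$$
R\mathrm{Hom}(x,c)=R\mathrm{Hom}(Jx,c),\qquad R\mathrm{Hom}(c,x)=0\qquad(x\in\mathcal E,\ c\in\mathcal C).
$$
If $\mathcal C$ is proper, this is an exceptional extension. A functor $\mathcal C[J]\to\mathcal B$ is the same as functors $\beta:\mathcal C\to\mathcal B$ and $\lambda:\mathcal E\to\mathcal B$ with a morphism $\lambda\to\beta J$. Universal properties are meant in the $\infty$-category of pretriangulated dg categories.

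The next lemma is a relative variant of the finiteness theorem of Toën and Vaquié [TV] for smooth proper categories.

**Lemma 4.1.** *Let $\mathcal C$ be proper, and let $\Psi:\mathcal C\to\operatorname{per}R$ have a right adjoint $\Phi$. Assume that the fibre $\Omega$ of the counit $\Psi\Phi\to\mathrm{id}$ is given by a finite one-sided twisted complex of bimodules $Rf\otimes_kf'R$. Then there is a fully faithful functor with a left adjoint from $\operatorname{per}R$ to an exceptional extension of $\mathcal C$.*

*Proof.* Put $\mathcal A=\operatorname{per}R$. Number the terms $Rf_i\otimes f'_iR$ so that the differential increases the index. Let $\mathcal E$ be generated by exceptional objects $x_i$, with $R\mathrm{Hom}(x_i,x_j)=f'_jRf'_i$ for $i<j$ and zero for $i>j$. The same twisted complex, with $x_i$ in place of $f'_iR$, defines a functor $K^*:\mathcal A\to\mathcal E$. Its kernel is perfect over $R$, so $K^*$ has a left adjoint $K$. We have $\Omega\cong LK^*$, where $L(x_i)=f'_iR$.

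For a category $\mathcal B$, consider functors $\beta:\mathcal C\to\mathcal B$, $M:\mathcal A\to\mathcal B$ and $\lambda:\mathcal E\to\mathcal B$, together with morphisms
$$
\varphi:\beta\Phi\to M,\qquad\psi:\lambda K^*\to\operatorname{fib}\varphi .
$$
We require that $\psi$ and the adjoint $\beta\to M\Psi$ of $\varphi$ be invertible. These data can be described in two ways.

- The functor $M$ is the cone of $\lambda K^*\to\beta\Phi$. So the data amount to $\beta$, $\lambda$ and a morphism $\lambda\to\beta\Phi K$, subject to an invertibility condition.
- The functor $\beta$ is $M\Psi$, and then $\operatorname{fib}\varphi=M\Omega$. So the data amount to $M$, $\lambda$ and a morphism $\lambda\to M\Omega K$ whose adjoint $\lambda K^*\to M\Omega$ is invertible.

By the first description, the data are corepresented by a Verdier quotient $\mathcal Q$ of $\mathcal C[\Phi K]$. Let now $M$ and $\lambda$ be the universal functors to $\mathcal Q$. Using the adjoint $L\to\Omega K$ of $LK^*\cong\Omega$, form the homotopy fibre product
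$$
J=\lambda\times_{M\Omega K}ML:\ \mathcal E\to\mathcal Q .
$$
The category $\mathcal Q[J]$ carries a universal functor $\zeta$ on $\mathcal E$ with a morphism $\zeta\to J$. Invert both components $\zeta\to\lambda$ and $\zeta\to ML$. Then $\zeta$, $\lambda$ and $\lambda\to M\Omega K$ are determined by $M$, and the invertibility condition is automatic. By the second description, the resulting Verdier quotient is $\mathcal A$.

Lift $J$ to $\tilde J$ by (∗). Then $\mathcal A$ is a Verdier quotient of the exceptional extension $\mathcal C[\Phi K][\tilde J]$, and the quotient functor restricts to $\Psi$ on $\mathcal C$. It has a right adjoint on $\mathcal C$ and on each exceptional object, hence on the whole category [BK]. The right adjoint of a Verdier quotient functor is fully faithful. ∎

Embed the affine Kleinian surface of type $\Delta$ in $\mathbb A^3$, and take an embedded resolution of its closure in $\mathbb P^3$ at infinity. This gives a hypersurface $X_0$ with one singular point in a smooth rational projective threefold.

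**Proposition 4.2.** *There is a functor $\Psi:\operatorname{Perf}X_0\to\operatorname{per}R$ satisfying the assumptions of Lemma 4.1.*

*Proof.* Let $Y\to X_0$ be the minimal resolution, with exceptional curves $C_i$. It is a rational surface, so $D^b(Y)=\operatorname{per}\Lambda$ for the dg algebra $\Lambda$ of a full exceptional collection [O1].

Restrict to the resolution of the affine surface, apply the McKay equivalence [KV], and kill the extending vertex of the affine preprojective algebra. We obtain a Verdier quotient functor
$$
q=-\otimes_\Lambda M:D^b(Y)\to\operatorname{per}\Pi .
$$
Let $M^*=R\mathrm{Hom}_\Pi(M,\Pi)$, so that $M^*\otimes_\Lambda M\cong\Pi$. Up to shift, $S_Y=S\otimes_\Pi M^*$ is the sum of the sheaves $\mathcal O_{C_i}(-1)$. The kernel of $q$ is ${}^\perp S_Y=S_Y^\perp$, which is $\operatorname{Perf}X_0$ (see [KKS]).

By (∗) there is a perfect $\Lambda$-$B$-bimodule $\Psi$ with $\Psi\otimes_B\Pi\cong M$. The fibre of $M^*\otimes_\Lambda\Psi\to\Pi$ is a perfect $\Pi$-$B$-bimodule killed by $-\otimes_B\Pi$. Its cells are therefore shifted summands of $\Pi\otimes_keB$. Hence $M^*\otimes_\Lambda\Psi e$ is a $\Pi$-$R$-bimodule with finitely many cells.

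Each of these cells lifts along the localization $M^*\otimes_\Lambda-$ to a perfect $\Lambda$-$R$-bimodule. By the theorem of Thomason and Neeman [Nee, Thm. 2.1], there are a perfect $\Lambda$-$R$-bimodule $Q$ and a morphism $Q\to\Psi e$ which this localization inverts. Replace $\Psi$ by the cone of $Q\otimes_ReB\to\Psi$. Then
$$
\Psi\otimes_B\Pi\cong M,\qquad M^*\otimes_\Lambda\Psi\cong\Pi .
$$

Regard $\Psi$ as a functor $D^b(Y)\to\operatorname{per}B$. Let $\Phi$ be its right adjoint and $\Omega$ the fibre of the counit. The two isomorphisms give $\Phi S\cong S_Y$ and $\Psi S_Y\cong S$, and $\Omega S=0$.

For $V\in D^b(Y)$, the map
$$
R\mathrm{Hom}(S_Y,V)\to R\mathrm{Hom}(S,\Psi V)
$$
is invertible. Indeed, $S_Y$ and $S$ are left orthogonal to the kernels of the two quotient functors, so both sides map isomorphically to $R\mathrm{Hom}_\Pi(S,qV)$. Taking $V=\Phi Z$, we get $\Omega Z\in S^\perp={}^\perp S$ for all $Z\in\operatorname{per}B$.

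It follows that all cells of the perfect bimodule $\Omega$ are shifted summands of $Be\otimes_keB$. By (3.2), $\Psi$ and $\Phi$ restrict to an adjoint pair between $\operatorname{Perf}X_0$ and $\operatorname{per}R$, and $e\Omega e$ has the required form. ∎

## 5. Hypersurfaces with one singular point

In this section $W$ is a smooth rational projective variety, and $X\subset W$ is an integral hypersurface of dimension at least two. We assume that $X$ has exactly one singular point $x$, with local equation $g$.

We recall Orlov's form of the Cayley trick [O2, Prop. 2.10]. Let $V$ be a smooth rational projective variety in which $X$ is the zero scheme of a regular section of a bundle $\mathcal N$ of rank $m+1\ge2$. The section defines a divisor $X'$ of class $\mathcal O(1)$ in the projective bundle of rank one quotients of $\mathcal N$. Let $p:K\to X$ be the restriction of this projective bundle to $X$, and $i:K\to X'$ the inclusion. Then $\Phi=i_*p^*$ and the pull-back from $V$ are fully faithful, and
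$$
D^b(X')=\langle\Phi D^b(X),D^b(V)(1),\dots,D^b(V)(m)\rangle .\tag{5.1}
$$
The subscheme $K\subset X'$ is the zero scheme of a regular section of the kernel of $\mathcal N\to\mathcal O(1)$. So $\Phi$ restricts to perfect complexes, with right adjoint
$$
\Phi^!G=p_*\big(G|_K\otimes\det\mathcal N\otimes\mathcal O(-1)\big)[-m].\tag{5.2}
$$
In particular, $\Phi^!$ kills $D^b(V)(-j)$ for $0\le j<m$.

In our applications $V$ is $W\times\mathbb P^m$ near $W\times\{o\}$, for a point $o$. The section is locally $(g,v_1,\dots,v_m)$, where the $v_i$ are coordinates at $o$. Thus $X'$ has the equation $gz+\sum u_iv_i=0$ in homogeneous fibre coordinates $z,u_i$. It is rational and has exactly one singular point, which lies in the chart $z=1$ and has the equation $g+\sum u_iv_i$.

By a *modification* we mean a projective birational morphism $\tilde W\to W$ which is an isomorphism near $x$, such that $\tilde W$ is smooth and the strict transform $\tilde X$ is smooth outside $x$. The pull-back $\operatorname{Perf}X\to\operatorname{Perf}\tilde X$ is then fully faithful, and the push-forward is its right adjoint.

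**Lemma 5.1.** *Let $G$ be a bounded complex of vector bundles on $X$. After a modification, its terms extend to vector bundles on $W$. If $G$ is acyclic at $x$, the whole complex can be made to extend.*

*Proof.* Up to a twist, a bundle on $X$ is pulled back along a morphism to a Grassmannian. The Grassmannian is covered by affine spaces, so the morphism extends to a rational map on $W$ which is regular at $x$. By Hironaka's theorem it becomes a morphism after a modification. So the terms extend, say to bundles $E^i$.

An acyclic complex splits near $x$, so its differential lifts there. This gives a rational section $\tilde d$ of $\mathcal H=\bigoplus\mathcal Hom(E^i,E^{i+1})$ which is regular at $x$, has square zero, and restricts to the differential of $G$. After another modification, $\tilde d$ is a morphism to the projective completion of $\mathcal H$.

Let $\Sigma$ be the preimage of the divisor at infinity. It does not meet the strict transform of $X$, because the differential of $G$ has no poles. The bundles $E^i(i\Sigma)$ with differential $\tilde d$ form the required complex. ∎

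A perfect complex need not extend to $W$ even locally at $x$. The next lemma moves it away from the singular point.

**Lemma 5.2.** *Let $P$ be a complex $E^0|_X\to\dots\to E^{m-1}|_X$, where the $E^j$ are bundles on $W$. Let $X'$ be obtained from $X\times\{o\}\subset V=W\times\mathbb P^m$ as above. Then $P\cong\Phi^!G$ for some $G\in\operatorname{Perf}X'$ which is acyclic at the singular point.*

*Proof.* The preimage of $W\times\{o\}$ in $X'$ is $K\cup Y$. Here $Y=\{z=0\}$ is a $\mathbb P^{m-1}$-bundle over $W$ which avoids the singular point. The preimage has codimension $m$, so $\mathcal O_{K\cup Y}$ is pulled back from $D^b(V)$. Up to twists by line bundles from $W$, there are exact sequences
$$
0\to\mathcal O_Y\to\mathcal O_{K\cup Y}\to\mathcal O_K\to0,\qquad
0\to\mathcal O_K(-1)\to\mathcal O_{K\cup Y}\to\mathcal O_Y\to0 .
$$
Composing their connecting maps, we obtain for $0\le j<m$ a morphism
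$$
\Phi(E^j|_X)\to G_j=E'_j\otimes\mathcal O_Y(-j)[2j+1],
$$
where $E'_j$ is a bundle on $W$. Its cone $C_j$ lies in $\langle D^b(V)(-j),\dots,D^b(V)\rangle$. Hence $\Phi^!G_j\cong E^j|_X$. Moreover,
$$
R\mathrm{Hom}(C_j,G_{j'})=0\qquad\text{for } j<j'<m,
$$
because $\mathcal O(-1),\dots,\mathcal O(1-m)$ have no cohomology on $\mathbb P^{m-1}$.

Let $P_j$ be the subcomplex of $P$ in degrees $\ge j$. Suppose that $P_{j+1}\cong\Phi^!G'$, where $G'$ is built from the $G_{j'}$ with $j'>j$. The complex $P_j$ is the cone of a morphism $E^j|_X[-j-1]\to P_{j+1}$. By the vanishing above, its adjoint factors through a morphism $G_j[-j-1]\to G'$. The functor $\Phi^!$ sends the cone of this morphism to $P_j$. The claim follows by descending induction. ∎

The last lemma adapts the constructions of [O4].

**Lemma 5.3.** *Let $P\in D^b(W)$. There are a blow-up $V$ of some $W\times\mathbb P^m$ along a smooth centre disjoint from $W\times\{o\}$, and an exceptional object $E\in D^b(V)$, such that $E|_{W\times\{o\}}\cong P$.*

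*Proof.* After a shift, $P$ is a complex of bundles $P^0\to\dots\to P^r$, not all zero, with differential $d$. Let $\eta$ be a cocycle representing the hyperplane class in $H^1(\mathbb P^r,\Omega^1)$. The bundles $P^i\boxtimes\Omega^i$ with the maps $d\boxtimes\eta$ form a twisted complex on $W\times\mathbb P^r$, since $d^2=0$. Its total object $\mathcal V$ is an iterated extension of vector bundles, hence a vector bundle. The cohomology of $\Omega^i$ is spanned by $\eta^i$, so the push-forward of $\mathcal V$ to $W$ is $P$.

Let $Z$ be the projective bundle of rank one quotients of $\mathcal V$. It is rational, so $\mathcal O_Z(1)$ is exceptional. The push-forward of $\mathcal O_Z(1)$ to $W$ is $P$. Embed $Z$ over $W$ in $W\times\mathbb P^m$, in codimension at least two and away from $W\times\{o\}$. Let $V$ be the blow-up and $h:V\to W$ the projection.

Pull $\mathcal O_Z(1)$ back to the exceptional divisor and push it forward to $V$. By [O1], the resulting sheaf $E_0$ is exceptional and left orthogonal to $h^*D^b(W)$. Also $h_*E_0\cong P$. Its mutation
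$$
E=\operatorname{fib}(h^*h_*E_0\to E_0)
$$
is exceptional. It restricts to $P$ on $W\times\{o\}$, because $E_0$ vanishes there. ∎

## 6. Proof of the main results

The perfect complexes on a projective Gorenstein variety have a Serre functor. A functor between categories with Serre functors has both adjoints as soon as it has one [BK]. In particular, the embeddings of Section 5 have admissible images.

*Proof of Theorem 1.2.* By induction we may assume that $\mathcal C'$ is generated by an admissible subcategory $\mathcal C\subseteq\operatorname{Perf}X$ and one exceptional object left orthogonal to $\mathcal C$. Then $\mathcal C'$ is determined by the object $P\in\mathcal C$ that represents the morphisms from $\mathcal C$ to this exceptional object. So it suffices to find an admissible embedding $\operatorname{Perf}X\to\operatorname{Perf}X'$, and an exceptional object left orthogonal to its image which the right adjoint sends to $P$.

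For this purpose we may replace $(X,P)$ by $(X_1,P_1)$ whenever $\operatorname{Perf}X$ is admissible in $\operatorname{Perf}X_1$ and the right adjoint sends $P_1$ to $P$. By the first part of Lemma 5.1 and by Lemma 5.2, we may assume that $P$ is acyclic at the singular point. By the second part of Lemma 5.1, we may then assume that $P$ is restricted from $W$.

Take $V$ and $E$ from Lemma 5.3, so that $E|_X\cong P$. The subscheme $X\times\{o\}\subset V$ is the zero scheme of a regular section of the pull-back $\mathcal N$ of $\mathcal O_W(X)\oplus\mathcal O_{\mathbb P^m}(1)^m$. Let $X'$ be given by the Cayley trick. By (5.1), the object
$$
E\otimes(\det\mathcal N)^{-1}\otimes\mathcal O(1)[m]
$$
is exceptional on $X'$ and left orthogonal to $\Phi(\operatorname{Perf}X)$. By (5.2), $\Phi^!$ sends it to $P$. ∎

*Proof of Theorem 1.1.* By Proposition 4.2, Lemma 4.1 and Theorem 1.2, there is a fully faithful functor $\operatorname{per}R\to\operatorname{Perf}X$ with a left adjoint. Here $X$ has even dimension and one singular point, of type $\Delta$. Since $\operatorname{per}R$ has a Serre functor, the image is admissible.

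Applying Lemma 2.2(1),(3) repeatedly, we obtain an ordinary finite dimensional algebra $A$ such that $\operatorname{per}A$ is an exceptional extension of $\operatorname{per}R$ and $D_{sg}(A)\simeq D_{sg}(R)$. By Theorem 1.2 again, we may assume that $\operatorname{per}A$ is admissible in $\operatorname{Perf}X$. The Cayley trick with $V=W\times\mathbb P^1$ preserves this, makes $X$ rational, and raises its dimension by two. It remains to construct the decomposition.

Let $T\in\operatorname{Perf}X$ correspond to $A$. By admissibility, $R\mathrm{Hom}(T,G)$ and $R\mathrm{Hom}(G,T)$ are perfect over $A$ for all $G\in\operatorname{Perf}X$. A complex of quasi-coherent sheaves lies in $D^b(X)$ if and only if its graded Hom spaces from perfect complexes are finite dimensional (see [KS]). Hence both adjoints of $R\mathrm{Hom}(T,-)$ send $D^b(A)$ to $D^b(X)$. They are fully faithful. So the kernel $\mathcal P=T^\perp$ is admissible in $D^b(X)$, and
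$$
D^b(X)=\langle\mathcal P,\ D^b(A)\otimes_AT\rangle .
$$

The functors $-\otimes_AT$ and $R\mathrm{Hom}(T,-)$ preserve perfect objects. They therefore induce an adjoint pair on singularity categories, in which $D_{sg}(A)\to D_{sg}(X)$ is fully faithful. By (3.3), $D_{sg}(A)$ has $n$ indecomposable objects. By [O3] and Knörrer periodicity [Kn], $D_{sg}(X)$ is a full subcategory of the singularity category of the Kleinian singularity, which also has $n$ indecomposable objects. So the functor is an equivalence, and so is its adjoint. Consequently $\mathcal P\subseteq\operatorname{Perf}X$.

Finally, Serre duality gives ${}^\perp\mathcal P=(\mathcal P\otimes\omega_X^{-1})^\perp$ in $D^b(X)$. Hence the second component is admissible as well. ∎
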